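\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{introteo}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{case}{Case}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\begin{document}
\title[Very Ampleness in Higher Genus]{Numerical Criteria for Very Ampleness on General Projective Bundles over Curves of Higher Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study divisors of large relative degree on a very general projective bundle, of any rank and degree, over a curve of genus $g\ge 2$. A numerical criterion for $k$-very ampleness is proved, in which Butler's slope bound $2g$ is replaced by a bound close to $g-1$. For $g\ge 3$ the general line bundle in a numerical class is very ample if and only if its Euler characteristic is positive.
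\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a semistable vector bundle of rank $r\ge2$ and degree $d$ on a smooth curve $C$ of genus $g$. Let $D\equiv aT+bf$, $a\ge1$, be a divisor on $X=\PP(E)$, and let $\mu(D)=b+ad/r$ be its slope. By Miyaoka \cite{Mi} $D$ is ample exactly when $\mu(D)>0$, and by Butler \cite{Bu} it is very ample when $\mu(D)>2g$. For $g=1$ the range in between was studied by Biancofiore and Livorni, by Gushel, and by Alzati, Bertolini and Besana (see \cite{ABB} and its references), who found numerical conditions which in several cases are necessary and sufficient.

For $g\ge2$ the gap is much wider. The trivial bundle shows that Butler's bound cannot be lowered without some hypothesis on $E$. Lower slopes have been reached for scrolls, i.e. for $a=1$, by Ionescu and Toma \cite{IT} and by Calabri, Ciliberto, Flamini and Miranda \cite{CCFM}. Adjoint divisors, whose slope exceeds $2g-2$, are treated by Dao \cite{Da}. Here we find the threshold for very ampleness when $(C,E)$ is very general and $a$ is large. It is $g-1$, the slope at which $\chi(D)$ changes sign.

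In the spirit of Eisenbud and Harris \cite{EH}, we specialize $C$ to a cuspidal curve. Its normalization is taken to be elliptic, so that all degrees $d$ can be handled. On an \'etale cover, the sections of $D$ become the solutions of a system of first order differential equations on $\PP^{r-1}$, with one equation for each cusp. Using Gabber's involutivity theorem \cite{Ga} we show that this system has a right inverse whose order does not depend on $D$. The problem is thereby confined to infinitesimal neighbourhoods of elliptic curves, where it is decided by degrees. Our starting bundle has finite abelian projective monodromy. Such bundles are also used by Wang and Wen \cite{WW} to prove a vanishing theorem for associated bundles.

Section 2 fixes the notation and constructs the degeneration. Section 3 provides the right inverse and, as a consequence, a vanishing theorem for all but finitely many Schur functors. Sections 4 and 5 deal with very ampleness.

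To state the result, put
$$\rho=\frac{r}{\gcd(r,d)},\qquad e(D)=\rho\,(\mu(D)-g+1).$$
Then $e(D)$ is an integer, and $\chi(D)=\binom{a+r-1}{r-1}e(D)/\rho$.

\begin{introteo}\label{main}
Let $g\ge2$, $r\ge2$ and $k\ge0$. There is an integer $a_0=a_0(g,r,k)$ with the following property. Let $(C,E)$ be a very general pair of genus $g$, rank $r$ and degree $d$, and let $D\equiv aT+bf$ be any line bundle on $\PP(E)$ with $a\ge a_0$.
\begin{itemize}
\item[(a)] If $e(D)\le-1$ then $h^0(D)=0$. If $e(D)\ge1$ then $h^1(D)=0$.
\item[(b)] If $e(D)\ge k+2$ then $D$ is $k$-very ample.
\item[(c)] If $g\ge3$, the general line bundle numerically equivalent to $D$ is very ample if and only if $e(D)\ge1$, that is, if and only if
$$b+a\frac dr>g-1.$$
The same holds for $g=2$, except possibly when $e(D)=1$.
\end{itemize}
\end{introteo}

Thus for large $a$ every $D$ with $\mu(D)\ge g-1+2/\rho$ is globally generated, and every $D$ with $\mu(D)\ge g-1+3/\rho$ is very ample. Part (c) is an analogue of Halphen's theorem on nonspecial very ample divisors on curves \cite[IV.6.1]{Ha}.

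Some lower bound on $a$ is needed: if $\gcd(r,d)=1$ and $a=e(D)=1$, then $\chi(D)=1$. Our proof does not give an explicit $a_0$. When $e(D)\in\{0,1,2\}$ it does not decide the very ampleness of special members of the numerical class.

\section{General Results and Preliminaries}

\subsection{Notation}
We work over $\CC$. We denote by $\pi:\PP(E)\to C$ the bundle of rank one quotients of $E$, and by $T$ and $f$ the numerical classes of $\OO(1)$ and of a fibre. The line bundles in the class $aT+bf$ are the $\OO(a)\otimes\pi^*B$ with $B\in\operatorname{Pic}^b(C)$. A line bundle $D$ is \emph{$k$-very ample} if $H^0(D)\to H^0(D_{|\xi})$ is onto for every subscheme $\xi$ of length $k+1$. For $k=0$ and $k=1$ this means globally generated and very ample.

The pairs $(C,E)$ of given genus, rank and degree form an irreducible stack. \emph{General} means outside a proper closed subset, and \emph{very general} means outside countably many of them. Since $E$ may be twisted by a line bundle, only $d$ modulo $r$ matters, so that constants depending on $(g,r,d)$ can be chosen to depend on $(g,r)$ alone.

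If $V$ is an irreducible representation of $GL_r$ on which the scalars act with weight $a$, we write $V(E)$ for the associated bundle. For $\deg B=b$ the slope of $V(E)\otimes B$ is $\mu=b+ad/r$, and we put $e=\rho(\mu-g+1)$.

We denote by $U$ the enveloping algebra of $\g=\mathfrak{sl}_r$, by $U_j$ its standard filtration, and by $\Omega$ the Casimir element. Each value of $\Omega$ is taken by at most finitely many finite dimensional irreducible $\g$-modules.

\subsection{General Results}

\begin{Thm}[Gabber \cite{Ga}]\label{gabber}
Let $K$ be a $U$-module generated by a finite dimensional subspace $K_0$, filtered by the subspaces $K_0U_j$. Every prime of $S(\g)=\operatorname{gr}U$ which is minimal over the annihilator of $\operatorname{gr}K$ is closed under the Poisson bracket.
\end{Thm}

\begin{Thm}[Atiyah \cite{At}]\label{atiyah}
On an elliptic curve there is a stable bundle $F$ of any given coprime rank $\rho$ and degree. The bundle $\mathcal{E}nd\,F$ is the direct sum of the $\rho^2$ line bundles of order dividing $\rho$.
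\end{Thm}

\begin{Thm}[Altman--Kleiman \cite{AK}]\label{AK}
In a flat projective family of geometrically integral curves over a discrete valuation ring, a line bundle on the generic fibre extends to a flat sheaf whose special fibre is torsion free of rank one.
\end{Thm}

\subsection{Preliminaries}
Let $h=\gcd(r,d)$, and let $F$ be a stable bundle of rank $\rho$ and degree $d/h$ on an elliptic curve $\Gamma_0$. Choose a prime $q>\max(r,3)$ and a line bundle $\tau$ of order $q$, and set
$$E_1=\bigoplus_{j=0}^{h-1}F\otimes\tau^j.$$
By Theorem \ref{atiyah} the pull-back of $\mathcal{E}nd\,F$ under multiplication by $\rho$ is trivial. Hence the pull-back of $F$ is a line bundle tensored with a vector space $W_0$. The group $\Gamma_0[\rho]$ acts projectively on $W_0$, and irreducibly because $F$ is simple. As $\dim W_0=\rho$, the commutator pairing on $\Gamma_0[\rho]$ is nondegenerate.

Let $\Gamma\to\Gamma_0$ be multiplication by $\rho$ if $h=1$, and its fibre product with the cyclic cover defined by $\tau$ if $h>1$. Its Galois group $H$ is $\Gamma_0[\rho]$ or $\Gamma_0[\rho]\times\mathbb{Z}/q$ respectively, and
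$$N:=|H|\ge\max(4,2\rho).$$
The pull-back of $E_1$ to $\Gamma$ is $M\otimes W$, with $M$ a line bundle and $W=W_0^{\oplus h}$. The group $H$ acts faithfully on $Y=\PP(W)$. When $h>1$, the factor $\mathbb{Z}/q$ acts on the $h$ summands of $W$ by distinct characters. We write $H_y$ for the stabilizer of $y\in Y$.

\begin{Lem}\label{orbits}
Every $H$-orbit in $Y$ has at least $\rho$ points, and only finitely many orbits have exactly $\rho$ points.
\end{Lem}
\begin{proof}
View $y$ as a line in $W^*$. Its $\Gamma_0[\rho]$-orbit spans a subspace of dimension at least $\rho$, which gives the first claim. If the $H$-orbit has $\rho<q$ points, then $y$ lies in one of the summands $W_0^*$, and its stabilizer in $\Gamma_0[\rho]$ has order $\rho$. Consider the common eigenspace of this stabilizer in $W_0^*$ which contains $y$. By nondegeneracy its translates have $\rho$ distinct eigencharacters, so it is a line. There are finitely many such eigenspaces.
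\end{proof}

Fix distinct points $p_1,\dots,p_{g-1}\in\Gamma_0$ and let $P\subset\Gamma$ be their preimage. Let $\partial$ be a nonzero vector field on $\Gamma_0$, lifted to $\Gamma$. The functions $u$ with $\partial u(p_i)=0$ for all $i$ define a curve $C_0$ of arithmetic genus $g$, with normalization $\Gamma_0$ and $g-1$ cusps. The curve $C'$ with normalization $\Gamma$ and cusps at $P$ is an \'etale $H$-cover of $C_0$.

A \emph{connection at $p$} on a vector bundle is a linear map $\nabla_p$ from the stalk to the fibre at $p$ such that $\nabla_p(us)=\partial u(p)s(p)+u(p)\nabla_ps$. Choose connections on $E_1$ at the $p_i$. The sections which they annihilate form a vector bundle $E_0$ on $C_0$, of rank $r$ and degree $d$. At $p\in P$ the induced connection on $M\otimes W$ is the sum of a connection on $M$ and of an element $X_p\in\g=\mathfrak{sl}(W)$. We have $X_{\gamma p}=\gamma X_p\gamma^{-1}$ for $\gamma\in H$, and $X_p$ can be prescribed freely at one point of each orbit.

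\begin{Lem}\label{generate}
For a general choice of the connections, every $X_p$ has distinct eigenvalues, and $X_p$ and $X_{p'}$ generate $\g$ whenever $p\ne p'$.
\end{Lem}
\begin{proof}
These are finitely many open conditions, so we may check them separately. A general diagonal $X\in\g$ generates $\g$ together with any $X'\in\g$ whose off-diagonal entries are all nonzero, because $\operatorname{ad}X$ separates the root spaces. This settles the case of different orbits. If $p'=\gamma p$, then $\gamma$ is represented by a nonscalar matrix, so in a general basis neither $\gamma$ nor $\gamma^{-1}$ has a zero entry. Then $X'=\gamma X\gamma^{-1}$ has the required property for general diagonal $X$.
\end{proof}

From now on $(C_0,E_0)$ is fixed as in Lemma \ref{generate}. If $B_0$ is a rank one torsion free sheaf on $C_0$, its degree is $\chi(B_0)+g-1$, and we put $\LL_0=\OO(a)\otimes\pi^*B_0$ on $\PP(E_0)$.

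\begin{Lem}\label{special}
Let $(C,E)$ be general.
\begin{itemize}
\item[i)] If $H^1(V(E_0)\otimes B_0)=0$ for all $B_0$ of degree $b$, then $H^1(V(E)\otimes B)=0$ for all $B\in\operatorname{Pic}^b(C)$.
\item[ii)] Suppose that, for all $B_0$ of degree $b$, $H^1(\LL_0)=0$ and $H^0(\LL_0)$ maps onto every quotient of $\LL_0$ of length $\ell$. Then every $D\equiv aT+bf$ on $\PP(E)$ is $(\ell-1)$-very ample.
\item[iii)] Suppose that, for one line bundle $B_0$ of degree $b$, $\LL_0$ is very ample with $H^1(\LL_0)=0$ (respectively, $\LL_0$ has no sections). Then the same holds for the general $D\equiv aT+bf$ on $\PP(E)$.
\end{itemize}
\end{Lem}
\begin{proof}
Smooth $C_0$ over $\CC[[t]]$. Vector bundles on a curve are unobstructed, so $E_0$ extends. The conclusions of i) and ii) are open conditions on $(C,E)$, since Picard and Hilbert schemes are proper. It is therefore enough to check them on the geometric generic fibre. After a finite base change, a line bundle $B$ on that fibre extends by Theorem \ref{AK}, and a length $\ell$ quotient of $\OO(a)\otimes\pi^*B$ extends to a flat quotient. Now apply semicontinuity to $H^1$ of the extended sheaf in i), and to $H^1$ of the kernel of the quotient map in ii). In iii), $B_0$ extends to a line bundle, and the conditions are open on the irreducible stack of triples $(C,E,B)$.
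\end{proof}

At a cusp, a rank one torsion free module is isomorphic either to the local ring or to its normalization. Hence a sheaf $B_0$ of degree $b$ is obtained from some $B_1\in\operatorname{Pic}^b(\Gamma_0)$ by imposing at each $p_i$ either $\nabla_{p_i}s=0$, for some connection, or $s(p_i)=0$. Accordingly we write $P=P'\sqcup P''$, so that $B_0$ is a line bundle exactly when $P''=\emptyset$.

Let $A$ be the tensor product of $M^a$ with the pull-back of $B_1$ to $\Gamma$, and fix trivializations of its fibres at the points of $P$. The pull-back of $V(E_0)\otimes B_0$ to $C'$ is the kernel of the surjective map of sheaves
\begin{equation}\label{Phi}
\Phi=(\Phi_p):A(-P'')\otimes V\longrightarrow V^{P'},\qquad \Phi_ps=\nabla_ps+X_ps(p),
\end{equation}
where $\nabla_p$ is the induced connection on $A$. We have $\deg A=N\mu$, so
$$\delta:=\deg A(-P)=Ne/\rho.$$
When $e\ge1$, the inequality $N\ge 2\rho$ and Lemma \ref{orbits} give
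\begin{equation}\label{delta}
\delta\ge2e,\qquad \delta\ge e\,|H_y|\quad\text{for all }y\in Y.
\end{equation}

\section{Vanishing}

Let $\epsilon_p$, $p\in P'$, be the basis of the free right module $U^{P'}$. For a complex matrix $c=(c_{p'p})$ indexed by $P'\times P'$, let $K_c$ be the quotient of $U^{P'}$ by the right submodule generated by
$$R_0=\sum_{p\in P'}\epsilon_p,\qquad R_p=\epsilon_pX_p+\sum_{p'\in P'}c_{p'p}\epsilon_{p'}\quad(p\in P').$$

\begin{Lem}\label{finite}
The module $K_c$ is finite dimensional for every $c$.
\end{Lem}
\begin{proof}
The classes $\bar\epsilon_p$ generate $\operatorname{gr}K_c$ over $S(\g)$. They satisfy $\bar\epsilon_pX_p=0$ and $\sum\bar\epsilon_p=0$. Hence $\bar\epsilon_p$ is annihilated both by $X_p$ and by $\prod_{p'\ne p}X_{p'}$. Any prime in the support of $\operatorname{gr}K_c$ therefore contains $X_p$ and $X_{p'}$ for some $p\ne p'$. If the prime is minimal in the support, it contains $\g$, by Theorem \ref{gabber} and Lemma \ref{generate}. So $\operatorname{gr}K_c$ is supported at the origin.
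\end{proof}

\begin{Prop}\label{inverse}
There are an integer $\kappa$ and a finite set $\Sigma$ of irreducible $\g$-modules, depending only on $(C_0,E_0)$, with the following property. If $V\notin\Sigma$ as a $\g$-module and $e\ge1$, then for every $B_0$ the map
$$\Phi:H^0(A(-P''))\otimes V\longrightarrow V^{P'}$$
has a right inverse $\Psi$ given by a matrix with entries in $U_\kappa$.
\end{Prop}
\begin{proof}
There are finitely many possibilities for $P'$, so we fix it. By Lemma \ref{finite}, each $K_c$ is annihilated by $\varphi(\Omega)$ for some monic polynomial $\varphi$ whose roots are values of $\Omega$ on finite dimensional irreducible modules. There are countably many such polynomials. For given $\varphi$ and $\kappa$, consider the set of matrices $c$ for which the linear equations
\begin{equation}\label{solve}
\epsilon_p\,\varphi(\Omega)=\sum_{i\in\{0\}\cup P'}R_i\,u_{ip}\qquad(p\in P')
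\end{equation}
have a solution with all $u_{ip}\in U_\kappa$. This set is constructible, and these countably many sets cover the affine space of all matrices. As $\CC$ is uncountable, finitely many of them cover it. Taking the product of the corresponding polynomials and increasing $\kappa$, we obtain a single pair $(\varphi,\kappa)$ for which (\ref{solve}) is solvable for every $c$. Let $\Sigma$ be the set of finite dimensional irreducible modules on which $\varphi(\Omega)$ vanishes.

By (\ref{delta}), $A(-P)$ has degree at least $2$. So there is $\sigma_0\in H^0(A)$ with a simple zero at each point of $P$, and after rescaling the trivializations we have $\nabla_p\sigma_0=1$ for all $p\in P'$. For $p\in P'$ there is also $\sigma_p\in H^0(A(-P+p))$ with $\sigma_p(p)=1$. Put $c_{p'p}=\nabla_{p'}\sigma_p$. Then $\Phi(\sigma_i\otimes v)=R_iv$ for all $i$ and all $v\in V$. If $V\notin\Sigma$, then $\varphi(\Omega)$ acts on $V$ by a scalar $\omega\ne0$, and by (\ref{solve})
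$$\Psi\big((v_p)_p\big)=\omega^{-1}\sum_{i,p}\sigma_i\otimes u_{ip}v_p$$
is a right inverse of $\Phi$.
\end{proof}

\begin{Thm}\label{vanishing}
Let $(C,E)$ be very general, with $g\ge2$. Let $V$ be an irreducible representation of $GL_r$ such that neither $V$ nor $V^*$ belongs to $\Sigma$ as a $\g$-module. For every line bundle $B$ on $C$, the bundle $V(E)\otimes B$ has $h^1=0$ if its slope exceeds $g-1$, and $h^0=0$ if its slope is less than $g-1$.
\end{Thm}
\begin{proof}
Let $e\ge1$. Since $H^1(A(-P''))=0$, Proposition \ref{inverse} shows that the kernel of (\ref{Phi}) has no $H^1$. Taking $H$-invariants gives $H^1(V(E_0)\otimes B_0)=0$ for all $B_0$, and Lemma \ref{special} i) applies. The second claim follows by Serre duality.
\end{proof}

For $V=S^aW$ this is Theorem \ref{main} (a).

\section{The case $e\ge k+2$}

From now on $V=S^aW=H^0(Y,\OO(a))$. Let $X'=\PP(E_0)\times_{C_0}C'$, and let $\DD$ be the pull-back of $\LL_0$ to $X'$. The normalization $\Gamma\times Y\to X'$ is a homeomorphism, and we use it to identify the two spaces.

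Each $X_p$ defines a vector field on $Y$, and acts on $\OO_Y(a)$ as a first order differential operator with this vector field as symbol. Let $z$ be a local parameter at $p\in P$ with $\partial z(p)=1$. Applying $1-zX_p$ to a basis of $W$ gives, up to a frame of $M$, a frame of the pull-back of $E_0$. Hence $\OO_{X'}$ consists of the functions killed by $\partial+X_p$ along $\{p\}\times Y$ for all $p\in P$. Likewise $\DD$ consists of the local sections $s$ of $A(-P'')\boxtimes\OO_Y(a)$ with $\Phi_ps=0$ for all $p\in P'$, where $\Phi_ps$ is now a local section of $\OO_Y(a)$.

Fix $y\in Y$, with maximal ideal $\m$, and trivialize $\OO_Y(a)$ near $y$. Put
$$S^m=\m^m/\m^{m+1},\qquad \FF^m=\DD\cap\m^m\big(A\boxtimes\OO_Y(a)\big),\qquad \DD_m=\FF^m/\FF^{m+1}.$$
Thus $\DD_m$ is a subsheaf of $A\otimes S^m$ on the curve $\Gamma\times\{y\}$.

We call $p\in P$ \emph{tangent} (for $y$) if the vector field $X_p$ vanishes at $y$. The elements of $\g$ vanishing at $y$ form a proper subalgebra, so by Lemma \ref{generate} there is at most one tangent point. If there is one, we call it $p_0$. In that case $H_y$ is trivial, since $H_y$ permutes the tangent points freely.

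\begin{Lem}\label{correct}
Let $p\in P'$, and let $s$ be a germ of section of $A\boxtimes\OO_Y(a)$ at $(p,y)$. Suppose that $\Phi_ps\in\m^{m+1}$, or that $\Phi_ps\in\m^m$ and $p$ is not tangent. Then $s$ is congruent modulo $\m^{m+1}$ to a germ of section of $\DD$. The analogous statement holds for functions and $\OO_{X'}$, at every $p\in P$.
\end{Lem}
\begin{proof}
Trivialize $A$ near $p$ by a section killed by $\nabla_p$. In the first case $s-z\,\Phi_ps$ lies in $\DD$. In the second case the map $S^{m+1}\to S^m$ induced by $X_p$ is the derivative in a nonzero direction, hence is onto. Subtracting from $s$ a suitable element of $\m^{m+1}$ brings us back to the first case.
\end{proof}

If there is no tangent point, the Lemma gives $\DD_m\supset A(-P)\otimes S^m$. If there is one, it gives $\DD_m\supset A(-P-p_0)\otimes S^m$. When $p_0\in P'$ it gives more precisely
\begin{equation}\label{tangent}
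\DD_m\supset\{s\in A(-P+p_0)\otimes S^m:\ \nabla_{p_0}s+X_{p_0}s(p_0)=0\},
\end{equation}
where $X_{p_0}$ acts on $S^m$ through its action on $\OO_Y(a)$.

Now let $\QQ$ be the pull-back to $X'$ of a quotient of $\LL_0$ of length $\ell$, and let $\QQ_y$ be the part of $\QQ$ supported on $\Gamma\times\{y\}$. Its stalks have length at most $\ell$, and its total length is at most $\ell\,|H_y|$. The images of the $\FF^m$ filter $\QQ_y$, and the $m$-th graded piece is a quotient $\DD_m/\KK_m$. Let $Z_m$ be the effective divisor on $\Gamma$ whose multiplicities are the lengths of the stalks of $\DD_m/\KK_m$. Then
\begin{equation}\label{length}
\sum_m\deg Z_m\le\ell\,|H_y|.
\end{equation}

\begin{Lem}\label{kernels}
\begin{itemize}
\item[i)] $\FF^{2\ell+1}$ maps to zero in $\QQ_y$.
\item[ii)] If there is no tangent point, $\KK_m\supset A(-P-Z_m)\otimes S^m$.
\item[iii)] If there is a tangent point, $\KK_m\supset A(-P-p_0-2Z_m)\otimes S^m$.
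\end{itemize}
\end{Lem}
\begin{proof}
Let $\n$ be the maximal ideal of $X'$ at a point $(x,y)$. For i) it suffices to show that $\FF^{2\ell+1}\subset\n^\ell\DD$. This is clear if $x\notin P$. If $x\in P$, then in suitable formal coordinates $\OO_{X'}$ is $\CC[[z^2,z^3,u]]\subset\CC[[z,u]]$, where $u=(u_1,\dots,u_{r-1})$, and $\DD$ is either this ring or $z\CC[[z,u]]$. Elements of $\FF^{2\ell+1}$ have order at least $2\ell+1$ in $(z,u)$, and every monomial of $\DD$ of such degree lies in $\n^\ell\DD$.

If $x$ has multiplicity $j$ in $Z_m$, then $\KK_m\supset\n^j\DD_m$ near $x$. Functions act on $\DD_m$ through their restrictions to $\Gamma\times\{y\}$. If $x$ is not a tangent point, the restriction of $\n$ is the maximal ideal of $\OO_{\Gamma,x}$, by Lemma \ref{correct}. In any case it contains the square of this ideal. Together with the inclusions found above for $\DD_m$, this gives ii) and iii).
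\end{proof}

We say that $y$ is \emph{good} if $H^0(\DD/\FF^n)\to\QQ_y$ is onto for all $n\ge2\ell+1$. The kernel of $\DD/\FF^n\to\QQ_y$ has a filtration with quotients $\KK_0,\dots,\KK_{n-1}$. Hence $y$ is good if $H^1(\KK_m)=0$ for all $m$. Moreover $H^1(\KK_m)=0$ as soon as $\KK_m$ contains a subsheaf of finite colength without $H^1$, for instance a line bundle of positive degree tensored with $S^m$.

The next Lemma is where the bound on the order of $\Psi$ is used.

\begin{Lem}\label{global}
Assume $e\ge1$, $S^aW\notin\Sigma$ and $a\ge N\ell(2\ell+\kappa+2)$. If every $y\in Y$ is good, then $H^0(\LL_0)$ maps onto the given quotient of $\LL_0$.
\end{Lem}
\begin{proof}
It is enough to show that $H^0(\DD)\to\QQ$ is onto, and then to take $H$-invariants. Put $n=2\ell+\kappa+2$. There are at most $N\ell$ points $y$ with $\QQ_y\ne0$. Given an element of $\QQ$, lift its component at each of them to
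$$s_y\in H^0(\DD/\FF^n)\subset H^0(A(-P''))\otimes\OO_Y(a)/\m^n.$$
Since $a\ge N\ell n$, forms of degree $a$ can be prescribed modulo $\m^n$ at all these points. So there is $t\in H^0(A(-P''))\otimes V$ inducing every $s_y$. At each of these points $\Phi t$ vanishes to order at least $n-1$. Elements of $U_\kappa$ act as differential operators of order at most $\kappa$, so $\Psi\Phi t$ vanishes to order at least $n-1-\kappa=2\ell+1$. Thus $t-\Psi\Phi t$ is a global section of $\DD$ which agrees with each $s_y$ modulo $\FF^{2\ell+1}$. By Lemma \ref{kernels} i) it has the required image in $\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
Let $\ell=k+1\le e-1$, let $a$ be as in Lemma \ref{global}, and take any $B_0$, $\QQ$ and $y$. If there is no tangent point, (\ref{delta}) and (\ref{length}) give
$$\deg A(-P-Z_m)\ge(e-\ell)|H_y|>0.$$
If there is one, then $H_y$ is trivial and
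$$\deg A(-P-p_0-2Z_m)\ge2e-1-2\ell>0.$$
By Lemma \ref{kernels} every $y$ is good. We saw in the proof of Theorem \ref{vanishing} that $H^1(\LL_0)=0$. Lemmas \ref{global} and \ref{special} ii) conclude the proof.
\end{proof}

\section{The case $e\le2$}

We now prove Theorem \ref{main} (c). By parts (a) and (b) only the values $e=0,1,2$ remain. By Lemma \ref{special} iii), for each $(a,b)$ we need just one suitable line bundle $B_0$. So $P''=\emptyset$, and we are free to choose $B_1$ and its connections at the $p_i$. As $B_1$ varies, $A$ runs through all line bundles of degree $N\mu$ on $\Gamma$. Changing the connection at $p_i$ adds the same constant to $\nabla_p$ at all the points $p$ above $p_i$.

\subsection{$e=0$}
Choose $B_1$ so that the degree zero bundle $A(-P)$ is nontrivial. Evaluation at $P$ is then an isomorphism $H^0(A)\otimes V\to V^P$. If a constant $\lambda$ is added to all the connections, $\lambda^{-1}\Phi$ tends to this isomorphism as $\lambda\to\infty$. So $H^0(\LL_0)=0$ for large $\lambda$, and the general $D$ in the class has no sections.

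\subsection{$e=1,2$}
We assume $g\ge3$ when $e=1$, so that $\rho\mu=\rho(g-1)+e\ge3$. Take $\ell=2$ and $a$ as in Lemma \ref{global}. We must choose $B_0$ so that every $y$ is good, for every subscheme $\xi\subset\PP(E_0)$ of length $2$.

We first check that $H^1(\KK_0)=0$. By Lemma \ref{correct}, $\DD_0$ coincides with $A$ away from the tangent point. If there is no tangent point, $\KK_0=A(-Z_0)$ has degree at least $(\rho\mu-2)|H_y|>0$. Otherwise $\KK_0$ contains $A(-2p_0-2Z_0)$, whose degree is at least $N(g-1)+2e-6>0$.

The sheaf $\DD$ is now invertible, and its local generators also generate $A\boxtimes\OO_Y(a)$. Hence $\FF^1\subset\n\DD$ at each point of $\Gamma\times\{y\}$, and every point of the support of $\QQ_y$ occurs in $Z_0$. There are thus two possibilities. Either $Z_m=0$ for all $m\ge1$, in which case $y$ is good by Lemma \ref{kernels} and (\ref{delta}). Or $\xi$ is supported at one point, and $Z_m\ne0$ for exactly one $m\ge1$. In the latter case $m\le4$, and $Z_0=Z_m=Z$ is a single $H_y$-orbit in $\Gamma$. Only this one sheaf $\KK_m$ remains to be considered.

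If $e=2$, then $\deg A(-P-Z)\ge|H_y|>0$, and in the presence of a tangent point $\deg A(-P-p_0-2Z)\ge1$. So every $y$ is good, whatever $B_0$ is.

Now let $e=1$, so that $\delta\ge2$. We shall impose finitely many nonempty open conditions, first on $B_1$ and then on the connections.

\begin{case}
There is a tangent point $p_0$.
\end{case}
Each $X_p$ has finitely many zeros on $Y$, so finitely many $y$ are involved. Here $Z$ is a single point $x$.

Suppose $x=p_0$. By (\ref{tangent}), $\DD_m$ generates $A\otimes S^m$ over $\OO_\Gamma$ at $p_0$. The ideal $\n$ contains $z^2\OO_\Gamma$, so $\n\DD_m\supset A(-2p_0)\otimes S^m$ near $p_0$. Hence $\KK_m\supset A(-P-p_0)\otimes S^m$, and $H^1(\KK_m)=0$.

Suppose $x\ne p_0$, and put $A'=A(-P+p_0-x)$, a line bundle of degree $\delta\ge2$. By (\ref{tangent}) and the proof of Lemma \ref{kernels}, $\KK_m$ contains the kernel of
$$A'\otimes S^m\longrightarrow S^m,\qquad s\longmapsto\nabla_{p_0}s+X_{p_0}s(p_0).$$
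It suffices to show that this map is onto on global sections. This is so if $H^1(A'(-2p_0))=0$, which excludes at most one point $x$, since $\deg A'(-2p_0)\ge0$. For that point choose $\sigma\in H^0(A')$ with $\sigma(p_0)=1$. On $\sigma\otimes S^m$ our map is $\nabla_{p_0}\sigma+X_{p_0}$, which is invertible for a general connection. As $y$, $m$ and the excluded $x$ range over finite sets, a general choice of connections makes all these $y$ good.

\begin{case}
There is no tangent point.
\end{case}
By (\ref{delta}), $\deg A(-P-Z)\ge0$. So $H^1(\KK_m)=0$ unless
\begin{equation}\label{critical}
A\simeq\OO_\Gamma(P+Z).
\end{equation}
In that case the orbit of $y$ has exactly $\rho$ points, so by Lemma \ref{orbits} finitely many $y$ are involved. For each of them, only finitely many $H_y$-orbits lie in a given linear equivalence class. Let $P_1\subset P$ be the preimage of $p_1$. For general $B_1$, the finitely many pairs $(y,Z)$ satisfying (\ref{critical}) then have
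$$Z\cap P=\emptyset,\qquad Z\not\sim P-P_1.$$

In particular $X'$ is smooth along $Z\times\{y\}$, and $\QQ_y$ is a quotient of the sheaf $\mathcal J$ of $1$-jets of $\DD$ at these points. All the $\DD_j$ have $H^1=0$, so $H^0(\DD/\FF^n)\to H^0(\DD/\FF^2)$ is onto. It is therefore enough to prove that the kernel $\KK$ of $\DD/\FF^2\to\mathcal J$ has no $H^1$.

By Lemma \ref{correct}, $\KK$ is the kernel of the map
\begin{gather*}
\Theta:A(-2Z)\oplus\big(A(-Z)\otimes T^*_yY\big)\longrightarrow\CC^P,\\
\Theta(s_0,s_1)_p=\nabla_ps_0+\gamma_p\,s_0(p)+\langle s_1(p),X_p(y)\rangle,
\end{gather*}
where the constants $\gamma_p$ come from the trivialization of $\OO_Y(a)$. Since $\deg A(-2Z)>0$, we only need $\Theta$ to be onto on global sections.

We have $A(-Z)\simeq\OO_\Gamma(P)$. By the residue theorem, the values at $P$ of its sections form a hyperplane whose equation has no zero coefficient. Take $s_1$ to be such a section times a fixed covector which kills none of the $X_p(y)$. It follows that the image of $\Theta$ contains a hyperplane $\sum\beta_pw_p=0$, with all $\beta_p$ nonzero and independent of the connections.

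The line bundle $A(-2Z-P_1)\simeq\OO_\Gamma(P-P_1-Z)$ is nontrivial, and its degree is $N(g-2)-|H_y|\ge0$ because $g\ge3$. So it has no $H^1$, and there is $s_0\in H^0(A(-2Z))$ with $\sum_{p\in P_1}\beta_ps_0(p)\ne0$. Adding $\lambda$ to the connection at $p_1$ changes $\sum_p\beta_p\Theta(s_0,0)_p$ by $\lambda\sum_{p\in P_1}\beta_ps_0(p)$. For general connections, then, $\Theta(s_0,0)$ lies outside the hyperplane. Hence $\Theta$ is onto and $y$ is good.

\medskip
With these choices Lemma \ref{global} shows that $\LL_0$ is very ample. As $H^1(\LL_0)=0$, Lemma \ref{special} iii) completes the proof of Theorem \ref{main}. \qed

\end{document}
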